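\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title[K\"ahler metrics with unbounded moduli]{K\"ahler metrics of constant scalar curvature with unbounded moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the moduli space of K\"ahler metrics of constant scalar curvature on a fixed closed manifold can have unbounded dimension. This happens in every complex dimension $n\geq 3$, and never for $n\leq 2$. The examples are simply connected projective manifolds without holomorphic vector fields.
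\end{abstract}

\maketitle

\section{Introduction}

By Kuranishi's theorem, the complex structures near a given one on a closed manifold $M$ depend on finitely many parameters. One may ask whether $M$ bounds the number of these parameters. Catanese \cite{catanese} showed that it does not when $M$ is the product of a real four-torus and a surface of genus at least two. LeBrun \cite{lebrun} found simply connected examples, such as $K3\times S^2$. Both authors use non-K\"ahler structures, obtained from families of tori or of hyperk\"ahler manifolds by twistor-type constructions.

Their work leaves the question open for the manifolds with the best behaved moduli theory, those which carry a K\"ahler metric of constant scalar curvature (a cscK metric). Polarized manifolds of this kind have a Hausdorff moduli space by Fujiki and Schumacher \cite{FS}, and a canonical metric often forces boundedness. For instance, K\"ahler--Einstein threefolds and fourfolds of a given diffeomorphism type have a bounded number of moduli, see Remark \ref{rem:KE}.

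To our knowledge, it was not known whether the same is true for cscK manifolds. We settle this in all dimensions. Call a holomorphic family of compact complex manifolds \emph{effective} if no two of its fibres are biholomorphic.

\begin{theorem}\label{thm:main}
For every $n\geq 3$ there is a closed simply connected smooth $2n$-manifold $M$ with the following property. For every $N$ there is an effective family $(X_t)$ over a ball in $\C^N$ such that
\begin{enumerate}
\item each $X_t$ is projective and diffeomorphic to $M$,
\item $H^0(X_t,T_{X_t})=0$ for all $t$,
\item each $X_t$ carries a cscK metric $g_t$. These metrics vary continuously, and their K\"ahler class is rational and independent of $t$.
\end{enumerate}
\end{theorem}

The manifold $M$ is a $\C\PP^{n-2}$-bundle over the K3 manifold. The K\"ahler class is allowed to depend on $N$. The restriction on $n$ is necessary:

\begin{theorem}\label{thm:surfaces}
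Let $M$ be a closed smooth manifold of real dimension at most four. Then the dimension of an effective family of cscK manifolds diffeomorphic to $M$ is bounded in terms of $M$.
\end{theorem}

The moduli in Theorem \ref{thm:main} survive if one forgets the complex structure: every isometry class occurs only finitely often among the $g_t$, see Corollary \ref{cor:isometry}. For $n\geq 4$ we obtain examples with any prescribed sign of the scalar curvature in Corollary \ref{cor:sign}. If no metric is required, an easier form of the construction applies to LeBrun's manifold $K3\times S^2$, whose projective structures thus already have unbounded moduli, see Corollary \ref{cor:lebrun}.

Our examples are projective bundles. Unstable vector bundles of a fixed topological type are well known to come in arbitrarily large families, cf.\ \cite{stromme}. To produce cscK metrics one wants stable bundles, and on a fixed polarized base these are bounded. We therefore let the base run through a sequence of h-cobordant elliptic surfaces with unbounded canonical class. Projective bundles over h-cobordant bases were used by Kotschick \cite{kotschick} to study Chern numbers, and Schreieder and Tasin \cite{ST} combined them with the unbounded canonical classes of Dolgachev surfaces. Here the canonical class enters through Riemann--Roch and makes an extension group large. For $n=3$ the resulting bundles are destabilized by every polarization close to the canonical class, and the same happens in higher rank. So we need cscK metrics on the base in classes far from that one. We get them by choosing surfaces which resolve quotients of products of curves.

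\section{Isotrivial homotopy K3 surfaces}\label{sec:surfaces}

We will use the following three existence results for cscK metrics.

\begin{theorem}\label{thm:analysis}
\begin{enumerate}
\item \textup{(Arezzo--Pacard \cite{AP})} Let $Y$ be a compact complex surface whose singularities are nodes. Assume that $Y$ has an orbifold cscK form $\omega$ and no nonzero holomorphic vector field. Let $\nu:S\to Y$ be the minimal resolution, with exceptional curves $R_j$. Then $S$ has a cscK form in a class $\nu^\ast[\omega]-\sum\varepsilon_jR_j$ with $\varepsilon_j>0$. \label{item:AP}
\item \textup{(Fujiki--Schumacher \cite{FS}, LeBrun--Simanca \cite{LS})} Let $(X,\omega)$ be a compact cscK manifold with $H^0(X,T_X)=0$. Then every sufficiently small deformation of the complex structure and of the K\"ahler class admits a cscK metric, which depends continuously on the deformation. \label{item:LS}
\item \textup{(Hong \cite{hong})} Let $S$ be a projective manifold with $H^0(S,T_S)=0$, and let $H$ be a rational class which contains a cscK form. Let $E$ be a vector bundle which is slope stable with respect to $H$, and let $\pi:\PP(E)\to S$ be its projectivization. Then $c_1(\OO(1))+k\pi^\ast H$ contains a cscK form for $k\gg0$. \label{item:hong}
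\end{enumerate}
\end{theorem}

In item (\ref{item:AP}), the local model of the gluing construction is the Eguchi--Hanson metric. Item (\ref{item:hong}) is stated in \cite{hong} for simple Hermite--Einstein bundles; stable bundles are such by the Donaldson--Uhlenbeck--Yau theorem.

Let $q\geq3$ be odd, let $A$ be an elliptic curve and let $\tau\in A$ be a point of order $q$. The maps $\rho(x)=x+\tau$ and $s(x)=-x$ generate a dihedral group $G$ of order $2q$. The five elements
\[
s,\quad s,\quad s,\quad s\rho^{-1},\quad \rho
\]
generate $G$, have product one, and have orders $2,2,2,2,q$. By the Riemann existence theorem they are the local monodromies of a connected $G$-cover $C\to\PP^1$ with five branch points. The Hurwitz formula shows that $C$ has genus $q$.

Let $Y:=(A\times C)/G$ be the quotient by the diagonal action. The nontrivial powers of $\rho$ act freely on $A$, and every reflection has four fixed points there. Hence the singularities of $Y$ are sixteen nodes, four over each branch point of order two. Let $\nu:S_q\to Y$ be the minimal resolution and let $R_1,\ldots,R_{16}$ be its exceptional curves. The projective surface $S_q$ has two fibrations
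\[
f:S_q\longrightarrow C/G=\PP^1\qquad\text{and}\qquad g:S_q\longrightarrow A/G=\PP^1 .
\]
The first is a relatively minimal elliptic fibration. It has four fibres of type $I_0^\ast$ and one multiple fibre $qF$ with $F\simeq A/\langle\rho\rangle$, and all its other fibres are smooth. We write $D\simeq C$ for a general fibre of $g$.

\begin{proposition}\label{prop:S}
The surface $S=S_q$ has the following properties.
\begin{enumerate}
\item $K_S=(q-1)F$; in particular, $S$ has Kodaira dimension one. \label{item:K}
\item $S$ is simply connected and $H^2(S,\Z)$ is the K3 lattice. \label{item:lattice}
\item $F$ and $D$ are nef, with $F^2=D^2=0$ and $F\cdot D=2$. The class $F+D$ is the pullback of an ample rational class on $Y$. \label{item:FD}
\item $H^0(S,T_S)=0$. \label{item:fields}
\item There is an ample rational class $H$ with $H\cdot F=H\cdot D$, such that $H+tD$ contains a cscK form for all sufficiently small $t\geq0$. \label{item:H}
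\end{enumerate}
\end{proposition}

\begin{proof}
The singular fibres of $f$ give $c_2(S)=24$, so $\chi(\OO_S)=2$. Kodaira's canonical bundle formula yields (\ref{item:K}).

An elliptic surface over $\PP^1$ with positive Euler number and only one multiple fibre is simply connected \cite[Ch.\ II, Sec.\ 2]{FM}. Since $q$ is odd, $K_S$ is divisible by two and so the intersection form is even. It has rank $22$ and signature $(K_S^2-2c_2)/3=-16$. This proves (\ref{item:lattice}).

The restriction of $f$ to $D$ has degree $2q$, so $qF\cdot D=2q$. The rest of (\ref{item:FD}) holds because $qF$ and $D$ are fibres and the map $Y\to\PP^1\times\PP^1$ is finite.

A holomorphic vector field on $S$, or on the orbifold $Y$, lifts to a $G$-invariant field on the complement of a finite subset of $A\times C$. It extends by Hartogs' theorem. As $C$ has genus at least two, it is a constant field along $A$. The element $s$ acts by $-1$ on such fields, which proves (\ref{item:fields}).

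The product of a flat metric on $A$ and a hyperbolic metric on $C$ is $G$-invariant and has constant scalar curvature. After scaling the two factors, it descends to an orbifold cscK form $\omega$ on $Y$ with $\nu^\ast[\omega]=F+D$. By Theorem \ref{thm:analysis}(\ref{item:AP}), some class
\[
H=F+D-\sum_j\varepsilon_jR_j
\]
contains a cscK form. By (\ref{item:fields}) and Theorem \ref{thm:analysis}(\ref{item:LS}), the cscK classes form an open subset of $H^{1,1}(S,\mathbb R)$. We may thus take the $\varepsilon_j$ to be rational, and $H+tD$ is a cscK class for small $t$. Finally, $R_j\cdot F=R_j\cdot D=0$ gives $H\cdot F=H\cdot D=2$.
\end{proof}

By item (\ref{item:lattice}), the group $\Pic(S_q)$ is torsion free and embeds into $H^2(S_q,\Z)$. The line bundle that we will use has a square independent of $q$, but its cohomology grows.

\begin{lemma}\label{lem:L}
The line bundle $L_q:=\OO_{S_q}(D-F)$ satisfies
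\[
L_q^2=-4,\qquad L_q\cdot H=0,\qquad L_q\cdot D=-2,\qquad h^1(S_q,L_q)=q-1 .
\]
\end{lemma}

\begin{proof}
The intersection numbers follow from Proposition \ref{prop:S}. Since $D$ is nef and $L_q\cdot D<0$, we have $h^0(L_q)=0$. Since $F$ is nef and $(K_{S_q}-L_q)\cdot F=-2$, Serre duality gives $h^2(L_q)=0$. By Riemann--Roch,
\[
\chi(L_q)=2+\tfrac12\left(-4-2(q-1)\right)=-(q-1). \qedhere
\]
\end{proof}

\section{Moduli of projective bundles}\label{sec:bundles}

In this section we fix $q$ and write $S=S_q$. Let $L$ be a line bundle on $S$, put $V:=H^1(S,L)$ and let $1\leq r\leq\dim V$. For an $r$-dimensional subspace $W\subseteq V$, the inclusion is an element of $\operatorname{Hom}(W,V)=\operatorname{Ext}^1(W\otimes\OO_S,L)$. It defines an extension
\begin{equation}\label{eq:E}
0\longrightarrow L\longrightarrow E_W\longrightarrow W\otimes\OO_S\longrightarrow0 .
\end{equation}
Let $\pi:X_W:=\PP(E_W)\to S$ be the bundle of lines in $E_W$. Performing the construction with the tautological bundle of the Grassmannian, we see that the $X_W$ form a holomorphic family of projective manifolds of dimension $r+2$ over $\Gr(r,V)$.

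\begin{proposition}\label{prop:effective}
Suppose that $L=\OO_S(aD+bF)$ with $a>0$. Then the family $(X_W)$ is effective over some nonempty open ball in $\Gr(r,V)$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the group of automorphisms of $S$ which fix the classes of $F$ and $D$. The $R_j$ are the only irreducible curves orthogonal to $F+D$. Hence $\Gamma$ permutes them and fixes the line bundle $\OO_S(k(F+D)-\sum R_j)$, which is ample for $k\gg0$. The automorphisms which fix an ample line bundle form a linear algebraic group. As $H^0(S,T_S)=0$, it follows that $\Gamma$ is finite. For $\varphi\in\Gamma$ there is an isomorphism $\varphi^\ast L\simeq L$, unique up to a scalar, and so $\Gamma$ acts on $\Gr(r,V)$.

We claim that $W$ and $W'$ lie in the same orbit if $X_W\simeq X_{W'}$. Since $S$ is not covered by rational curves, the composition $X_W\simeq X_{W'}\to S$ contracts the general fibre of $\pi$, hence every fibre. The same holds for the inverse isomorphism. So the isomorphism covers an automorphism $\varphi$ of $S$, and
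\begin{equation}\label{eq:iso}
E_W\simeq\varphi^\ast E_{W'}\otimes P
\end{equation}
for some line bundle $P$. Because $K_S=(q-1)F$, the automorphism $\varphi$ fixes the class of $F$.

Let $\Phi$ be a smooth fibre of $f$. Both $L$ and $\varphi^\ast L$ have degree $2aq>0$ on $\Phi$. A line subbundle of $E_W|_\Phi$ other than $L|_\Phi$ maps nontrivially to a trivial bundle, so it has degree at most zero. Thus $L|_\Phi$ is the unique line subbundle of maximal degree. The same argument applies to $\varphi^\ast L\otimes P$ on the right hand side of (\ref{eq:iso}). Therefore (\ref{eq:iso}) identifies $L$ with $\varphi^\ast L\otimes P$, and the quotients give $\OO_S^{\oplus r}\simeq P^{\oplus r}$. As $\Pic(S)$ is torsion free, $P$ is trivial and $\varphi$ fixes the class of $D$. So $\varphi\in\Gamma$, and (\ref{eq:iso}) is an isomorphism of short exact sequences. Comparing the images of $W$ and $W'$ under the connecting homomorphisms gives $W=\varphi^\ast W'$, as claimed.

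Choose a point of $\Gr(r,V)$ which is fixed only by those elements of $\Gamma$ that act trivially. A small ball around it meets each orbit at most once.
\end{proof}

For $L=L_q$, the bundles $E_W$ are strictly semistable with respect to $H$. They become stable when $H$ is moved towards $D$. This is the usual mechanism of wall crossing, cf.\ \cite{qin} for rank two.

\begin{lemma}\label{lem:stable}
Let $L=L_q$ and let $m$ be a positive integer such that $mH$ is integral. For $0<t<\frac1{2m}$, every $E_W$ is slope stable with respect to $H_t:=H+tD$.
\end{lemma}

\begin{proof}
Slopes are taken with respect to $H_t$. By Lemma \ref{lem:L},
\[
L\cdot H_t=-2t\qquad\text{and}\qquad\mu(E_W)=-\frac{2t}{r+1}.
\]
Let $\mathcal F\subset E_W$ be a subsheaf of rank $k$ with $1\leq k\leq r$. Let $\delta\in\{0,1\}$ be the rank of $\mathcal F\cap L$ and let $\mathcal G$ be the image of $\mathcal F$ in $W\otimes\OO_S$. The determinant of $\mathcal G$ maps nontrivially to a trivial bundle, so its inverse is effective. Hence
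\[
c_1(\mathcal F)=\delta L-B
\]
for an effective divisor $B$, possibly zero.

If $B\neq0$, then $B\cdot H_t\geq B\cdot H\geq1/m$, and so
\[
\mu(\mathcal F)\leq-\frac1{mr}<-\frac{2t}{r+1}.
\]
If $B=0$ and $\delta=1$, then $\mu(\mathcal F)=-2t/k<\mu(E_W)$.

It remains to exclude $B=0$ and $\delta=0$. In this case $\mathcal F\simeq\mathcal G$ has trivial determinant. The map $\det\mathcal G\to\Lambda^kW\otimes\OO_S$ is then given by a nonzero constant decomposable vector, which defines a $k$-dimensional subspace $U\subseteq W$. Wherever $\mathcal G$ is locally free, we have $\mathcal G=U\otimes\OO_S$. So the inclusion $U\otimes\OO_S\to W\otimes\OO_S$ lifts to $E_W$ outside a finite set, and hence everywhere by Hartogs' theorem. The connecting homomorphism $W\to V$ of (\ref{eq:E}) therefore vanishes on $U$. This is impossible because it is the inclusion.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

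Fix $n\geq3$ and put $r:=n-2$. Let $M_0$ be the oriented smooth manifold underlying a K3 surface, and let $\lambda$ be a smooth complex line bundle on $M_0$ with $c_1(\lambda)^2=-4$. We consider the simply connected $2n$-manifold
\[
M:=\PP(\lambda\oplus\underline{\C}^{\oplus r}).
\]
For odd $q>r+1$, we apply the construction of Section \ref{sec:bundles} to $L=L_q$. By Lemma \ref{lem:L}, the parameter space $\Gr(r,V)$ has dimension $r(q-1-r)$.

\begin{proposition}\label{prop:X}
For all such $q$ and all $W\in\Gr(r,V)$, the manifold $X_W$ is diffeomorphic to $M$. It has no nonzero holomorphic vector field, and it carries a cscK metric of positive scalar curvature in a rational class.
\end{proposition}

\begin{proof}
For the diffeomorphism we use the h-cobordism argument of \cite{kotschick} and \cite{ST}. A vector of square $-4$ in an even lattice is primitive, and the isometry group of the K3 lattice is transitive on primitive vectors of a given square \cite[Ch.\ 14, Sec.\ 1]{huybrechts}. Hence there is an isometry $H^2(M_0,\Z)\simeq H^2(S_q,\Z)$ which sends $c_1(\lambda)$ to $c_1(L_q)$. By Wall's theorem, every isometry between the intersection forms of two closed simply connected oriented smooth four-manifolds is induced by a smooth h-cobordism, see \cite{wall} and \cite{kreck}. Let $Z$ be an h-cobordism which induces ours.

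The class $c_1(\lambda)$ extends uniquely to $Z$. The corresponding line bundle $\Lambda$ restricts to $\lambda$ at one end and to $L_q$ at the other. The sequence (\ref{eq:E}) splits smoothly, so $\PP(\Lambda\oplus\underline{\C}^{\oplus r})$ is an h-cobordism from $M$ to $X_W$. It is simply connected of dimension $2n+1\geq7$, and Smale's theorem \cite{smale} shows that its ends are diffeomorphic.

Choose a rational $t>0$ which is small enough for Proposition \ref{prop:S}(\ref{item:H}) and Lemma \ref{lem:stable}. Then $H_t$ contains a cscK form and $E_W$ is $H_t$-stable. In particular, $E_W$ has no nonzero trace-free endomorphism. The exact sequence
\[
0\longrightarrow H^0(S_q,\End_0E_W)\longrightarrow H^0(X_W,T_{X_W})\longrightarrow H^0(S_q,T_{S_q})
\]
and Proposition \ref{prop:S}(\ref{item:fields}) give $H^0(X_W,T_{X_W})=0$.

By Theorem \ref{thm:analysis}(\ref{item:hong}), the class
\begin{equation}\label{eq:class}
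\alpha_k:=c_1(\OO(1))+k\pi^\ast H_t
\end{equation}
contains a cscK form for $k\gg0$. Its scalar curvature is a positive multiple of $n\,c_1(X_W)\alpha_k^{n-1}/\alpha_k^n$. For $k\to\infty$ this tends to the corresponding number $r(r+1)$ of the fibre $\PP^r$, so it is positive for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $N$, choose an odd $q>r+1$ with $r(q-1-r)\geq N$. By Proposition \ref{prop:effective}, the family $(X_W)$ is effective over a ball in $\Gr(r,V)$, with centre $W_0$ say. Its fibres satisfy (1) and (2) by Proposition \ref{prop:X}. The same proposition gives a cscK form on $X_{W_0}$ in a class (\ref{eq:class}). This class is defined on the whole family and is of type $(1,1)$ on each fibre. After shrinking the ball, Theorem \ref{thm:analysis}(\ref{item:LS}) gives the metrics in (3). It remains to restrict the family to an $N$-dimensional ball.
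\end{proof}

\begin{remark}
The subbundle $L_q\subset E_W$ has positive degree on $F$, so it destabilizes $E_W$ for every polarization near the ray of $K_{S_q}$. This cannot be avoided in our construction, because it is the inequality $L_q\cdot F>0$ which makes $\chi(L_q)$ very negative. The second fibration of $S_q$ is what allows us to reach the other side of the wall $L_q^\perp$ by cscK classes.
\end{remark}

\begin{remark}\label{rem:KE}
For $n=3,4$, the metrics in Theorem \ref{thm:main} cannot be K\"ahler--Einstein, because $h^1(T_X)$ is then bounded by the smooth manifold. If $c_1>0$, this follows from the boundedness of Fano manifolds \cite{KMM}. If $c_1=0$, then $K_X$ is unitary flat and $H^1(T_X)=H^1(\Omega^{n-1}_X\otimes K_X^{-1})$ is a summand of the cohomology of a rank one local system. Its dimension is at most the number of cells in a cell decomposition. If $c_1<0$, then $K_X^n$ is bounded by \cite{kotschick}, and the Koll\'ar--Matsusaka theorem applies. We do not know what happens for $c_1<0$ and $n\geq5$.
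\end{remark}

\section{Some applications}

We first pass from complex structures to Riemannian metrics.

\begin{corollary}\label{cor:isometry}
In the families constructed in Section \ref{sec:proof}, each $g_t$ is isometric to $g_{t'}$ for only finitely many $t'$.
\end{corollary}

\begin{proof}
An isometry between $g_t$ and $g_{t'}$ gives a $g_t$-parallel complex structure which is biholomorphic to $X_{t'}$. As the family is effective, it suffices to show that $g_t$ has only finitely many parallel complex structures.

Since $X_t$ is compact and simply connected, it is a product of irreducible non-flat K\"ahler manifolds by de Rham's theorem. Every parallel endomorphism preserves the factors. On each factor the parallel endomorphisms form a real division algebra containing $\C$. If this algebra is $\C$ for each factor, then we are done. Otherwise $X_t$ has a hyperk\"ahler factor $X'$. As $X'$ is not uniruled, the projection to $X'$ factors through a surjection $S_q\to X'$ with connected fibres. The dimension of $X'$ is even, so this map is bimeromorphic. This contradicts the fact that $S_q$ has Kodaira dimension one.
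\end{proof}

\begin{corollary}\label{cor:sign}
For every $n\geq4$ there is a closed $2n$-manifold which carries, for each prescribed sign of the scalar curvature, effective families of projective cscK manifolds of arbitrarily large dimension. In particular, scalar-flat K\"ahler metrics can have unbounded moduli.
\end{corollary}

\begin{proof}
Take the families $(X_t,g_t)$ of dimension $n-1$ from Section \ref{sec:proof}, and let $\Sigma$ be a curve of genus two. The fibres of the Albanese map of $X_t\times\Sigma$ are isomorphic to $X_t$, so the family $(X_t\times\Sigma)$ is effective. The scalar curvature of $g_t$ is positive and independent of $t$. Scaling a hyperbolic metric on $\Sigma$ makes the scalar curvature of the product positive, zero or negative.
\end{proof}

The next statement does not use Theorem \ref{thm:analysis}.

\begin{corollary}\label{cor:lebrun}
The manifold $K3\times S^2$ carries effective families of projective threefolds of arbitrarily large dimension.
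\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:effective} with $r=1$ and $L=\OO_{S_q}(2D)$. By Riemann--Roch, $h^1(L)\geq-\chi(L)=2q-4$. As a smooth bundle, $E_W(-D)$ is $\OO(D)\oplus\OO(-D)$. It has $c_1=0$ and $c_2=-D^2=0$, so it is smoothly trivial. Thus $X_W$ is diffeomorphic to $S_q\times S^2$. If $Z$ is an h-cobordism between $M_0$ and $S_q$, then Smale's theorem applied to $Z\times S^2$ shows that $S_q\times S^2$ is diffeomorphic to $M_0\times S^2$.
\end{proof}

\section{On the number of moduli of K\"ahler surfaces}

In this section we prove Theorem \ref{thm:surfaces}. It follows from the classification of surfaces, for which we refer to \cite{BHPV}.

\begin{proposition}\label{prop:bound}
For compact K\"ahler surfaces $S$ with a given underlying smooth manifold, the number $h^1(T_S)-h^0(T_S)$ is bounded from above.
\end{proposition}

\begin{proof}
By Riemann--Roch and Serre duality,
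\[
h^1(T_S)-h^0(T_S)=h^0(\Omega^1_S\otimes K_S)-\tfrac16(7c_1^2-5c_2).
\]
The Chern numbers are bounded by the Betti numbers. The number $h:=h^0(\Omega^1_S\otimes K_S)$ is a bimeromorphic invariant, and blowing down preserves $\pi_1$ and decreases $b_2$. It therefore suffices to bound $h$ for minimal surfaces in terms of $\pi_1$ and $b_2$.

If $\kappa(S)=-\infty$, then $S$ is birational to a ruled surface, and restriction to the rulings gives $h=0$. If $\kappa(S)=0$, then $S$ is covered by a torus or a K3 surface and $h\leq2$. Minimal surfaces of general type with bounded Chern numbers form a bounded family \cite{gieseker}, so $h$ is bounded on them by semicontinuity.

Let $\kappa(S)=1$ and let $f:S\to B$ be the elliptic fibration. The genus of $B$ and $\chi(\OO_S)$ are bounded by the Betti numbers. We next bound the number $m$ of multiple fibres, and may assume $m\geq5$. The orbifold base is then hyperbolic, with Euler characteristic $\chi^{\mathrm{orb}}\leq2-m/2$, and its fundamental group is a quotient of $\pi_1(S)$. That group contains a closed surface group of some finite index $k$. If $\pi_1(S)$ has $d$ generators, then Schreier's formula gives
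\[
2-k\chi^{\mathrm{orb}}\leq k(d-1)+1,
\]
and so $m<2d+2$. Hence the reduced divisor $\Delta\subset B$ of critical values, which has degree at most $c_2(S)+m$, has bounded degree.

Put $R:=f^\ast\Delta-(f^\ast\Delta)_{\mathrm{red}}$. The saturation of $f^\ast K_B$ in $\Omega^1_S$ is $f^\ast K_B+R$, and the quotient embeds into $K_S-f^\ast K_B-R$. By the canonical bundle formula there is a divisor $\mathfrak d$ of degree $\chi(\OO_S)$ on $B$ such that $f^\ast(K_B+\mathfrak d+\Delta)-K_S$ is effective. Therefore
\[
h\leq h^0(B,2K_B+\mathfrak d+2\Delta)+h^0(B,K_B+2\mathfrak d+2\Delta),
\]
and both divisors on the right have bounded degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
Near a fibre $X$, an effective family is induced by an injective holomorphic map to the Kuranishi space of $X$. Its dimension is thus at most $h^1(T_X)$. For curves, this number is determined by the genus. If $X$ is a cscK surface, then its holomorphic vector fields are spanned over $\C$ by Killing fields, by the Matsushima--Lichnerowicz theorem. The isometry group of a four-manifold has dimension at most ten, so $h^0(T_X)\leq10$. Proposition \ref{prop:bound} now bounds $h^1(T_X)$.
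\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} C.\ Arezzo and F.\ Pacard, \emph{Blowing up and desingularizing constant scalar curvature K\"ahler manifolds}, Acta Math.\ \textbf{196} (2006), 179--228.

\bibitem{BHPV} W.\ Barth, K.\ Hulek, C.\ Peters and A.\ Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{catanese} F.\ Catanese, \emph{Deformation in the large of some complex manifolds, I}, Ann.\ Mat.\ Pura Appl.\ \textbf{183} (2004), 261--289.

\bibitem{FM} R.\ Friedman and J.\ W.\ Morgan, \emph{Smooth four-manifolds and complex surfaces}, Springer, 1994.

\bibitem{FS} A.\ Fujiki and G.\ Schumacher, \emph{The moduli space of extremal compact K\"ahler manifolds and generalized Weil--Petersson metrics}, Publ.\ Res.\ Inst.\ Math.\ Sci.\ \textbf{26} (1990), 101--183.

\bibitem{gieseker} D.\ Gieseker, \emph{Global moduli for surfaces of general type}, Invent.\ Math.\ \textbf{43} (1977), 233--282.

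\bibitem{hong} Y.-J.\ Hong, \emph{Constant Hermitian scalar curvature equations on ruled manifolds}, J.\ Differential Geom.\ \textbf{53} (1999), 465--516.

\bibitem{huybrechts} D.\ Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{KMM} J.\ Koll\'ar, Y.\ Miyaoka and S.\ Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J.\ Differential Geom.\ \textbf{36} (1992), 765--779.

\bibitem{kotschick} D.\ Kotschick, \emph{Chern numbers and diffeomorphism types of projective varieties}, J.\ Topol.\ \textbf{1} (2008), 518--526.

\bibitem{kreck} M.\ Kreck, \emph{h-cobordisms between 1-connected 4-manifolds}, Geom.\ Topol.\ \textbf{5} (2001), 1--6.

\bibitem{lebrun} C.\ LeBrun, \emph{Twistors, hyper-K\"ahler manifolds, and complex moduli}, in: Special metrics and group actions in geometry, Springer INdAM Ser.\ \textbf{23}, 2017; arXiv:1702.03996.

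\bibitem{LS} C.\ LeBrun and S.\ R.\ Simanca, \emph{Extremal K\"ahler metrics and complex deformation theory}, Geom.\ Funct.\ Anal.\ \textbf{4} (1994), 298--336.

\bibitem{qin} Z.\ Qin, \emph{Equivalence classes of polarizations and moduli spaces of sheaves}, J.\ Differential Geom.\ \textbf{37} (1993), 397--415.

\bibitem{ST} S.\ Schreieder and L.\ Tasin, \emph{Algebraic structures with unbounded Chern numbers}, J.\ Topol.\ \textbf{9} (2016), 849--860.

\bibitem{smale} S.\ Smale, \emph{On the structure of manifolds}, Amer.\ J.\ Math.\ \textbf{84} (1962), 387--399.

\bibitem{stromme} S.\ A.\ Str{\o}mme, \emph{Deforming vector bundles on the projective plane}, Math.\ Ann.\ \textbf{263} (1983), 385--397.

\bibitem{wall} C.\ T.\ C.\ Wall, \emph{On simply-connected 4-manifolds}, J.\ London Math.\ Soc.\ \textbf{39} (1964), 141--149.

\end{thebibliography}

\end{document}
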